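\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ints}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Jul}{\mathcal{J}_{\phi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PBerk}{\mathbb{P}^1_{\textup{Ber}}}
\newcommand{\htop}{h_{\textup{top}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Rep}{Rep}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

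\title[Several measures of maximal entropy]
{Non-archimedean polynomials with several measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favre and Rivera-Letelier conjectured that a rational function acting on the
Berkovich projective line has a unique measure of maximal entropy, and that its
repelling periodic points equidistribute to that measure. We disprove the
conjecture in every positive residue characteristic. We construct open sets of
polynomials of positive entropy with any prescribed finite number of ergodic
measures of maximal entropy, none of which has full support in the Julia set.
For some of these polynomials, the repelling periodic points have no limiting
distribution at all.
\end{abstract}

\maketitle

Fix an algebraically closed field $\Cv$, complete with respect to a nontrivial
non-archimedean absolute value $|\cdot|_v$, and write $\ints$ for its ring of
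integers. A rational function $\phi\in\Cv(z)$ of degree at least $2$ induces a
continuous self-map of the Berkovich projective line $\PBerk$. We write $\phi^n$
for its iterates, $\deg_x(\phi)$ for its local degree at $x\in\PBerk$, and $\Jul$
for its Berkovich Julia set. A \emph{measure of maximal entropy} is an invariant
Radon probability measure $\mu$ on $\PBerk$ whose entropy $h_\mu(\phi)$ equals the
topological entropy $\htop(\phi)$.

A complex rational function has exactly one such measure, by theorems of
Lyubich \cite{Lyu} and Ma\~n\'e \cite{Man}. It is mixing, its support is the Julia
set, and it is the limiting distribution of the repelling periodic points. Over
$\Cv$, potential theory still provides an equilibrium measure, but Favre and
Rivera-Letelier \cite{FRL} showed that its entropy need not be maximal. They later
proposed the following substitute; see \cite[Section~5]{FRL2}, and also
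\cite[Conjecture~2]{Bot}. Let $\Rep_n\subseteq\PBerk$ be the set of repelling fixed
points of $\phi^n$, and let $\nu_n$ be the uniform probability measure on $\Rep_n$.

\begin{conj}[Favre and Rivera-Letelier]
The map $\phi$ has a unique measure of maximal entropy, and $\nu_n$ converges
weakly to it as $n\to\infty$.
\end{conj}

When $\htop(\phi)=0$, every invariant measure is maximal, so we regard this as a
statement about maps of positive entropy. Favre and Rivera-Letelier observe in
\cite{FRL2} that Lyubich's method gives uniqueness when the Lyapunov exponent of
$\phi$ is positive. They also prove uniqueness for the remaining tame maps of
positive entropy \cite[Th\'eor\`eme~C]{FRL2}; in residue characteristic zero, all
maps are tame. Bottiglione \cite{Bot} recently supplied the estimate that completes
the conjecture for positive Lyapunov exponent. He also proved that for every
polynomial, the repelling points equidistribute to the equilibrium measure once they
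are weighted by their local degrees.

In this paper, we show that both parts of the conjecture fail, already for
polynomials. We say that an invariant measure has \emph{period} $n$ if it is the
average of $n$ probability measures with disjoint supports that are permuted
cyclically by $\phi$ and are each mixing for $\phi^n$.

\begin{thmA}
Suppose that $\Cv$ has residue characteristic $p>0$. Let $n_1,\ldots,n_s$ be
positive integers whose sum $m$ is at least $2$. Then there are an integer $D\geq 2$
and a nonempty open set of polynomials $\phi\in\Cv[z]$ of degree $mD$ with the
following properties.
\begin{enumerate}
\item $\htop(\phi)=\log D$.
\item $\phi$ has exactly $s$ ergodic measures of maximal entropy, and their periods
are $n_1,\ldots,n_s$. Their supports are pairwise disjoint, nowhere dense subsets
of $\Jul$.
\item If $n_1,\ldots,n_s$ are not all equal, then the sequence $\nu_n$ has no weak
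limit.
\end{enumerate}
\end{thmA}

The field $\Cv$ may have characteristic $0$ or $p$. Over $\mathbb{C}_p$, openness
allows us to take the coefficients to be algebraic numbers. The case $s=1$ shows that
even a unique measure of maximal entropy need not be mixing or fully supported.

Our starting point is the work of Bajpai, Benedetto, Chen, Kim, Marschall, Onul, and
Xiao \cite{BBC}. They used wild ramification to confine the Julia set of a sextic map
to a bounded part of hyperbolic space, and they found its entropy from the generating
function $F$ of first-return loops in a countable Markov partition. In their example,
the entropy is given by a root of $1-F$. We use wild ramification to make such a series
so small that it never reaches $1$. The entropy is then carried by orbits that never
return, and we can arrange for several independent families of such orbits.

To state the criterion, let $\DD$ be the closed Berkovich unit disk. We call
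$\phi\in\Cv[z]$ a \emph{block polynomial} if it is given with the following data.
\begin{itemize}
\item The set $\calA$ of components of $\phi^{-1}(\DD)$ consists of disks properly
contained in $\DD$. We write $d_U$ for the degree of $\phi$ on $U\in\calA$.
\item $\calA$ is partitioned into \emph{blocks} $\calA_1,\ldots,\calA_m$, where
$m\geq2$, and the sum $D:=\sum_{U\in\calA_i}d_U\geq 2$ is independent of $i$.
\item $\sigma$ is a permutation of $\{1,\ldots,m\}$.
\end{itemize}
A \emph{path} of length $n\geq0$ is any sequence $\omega=(U_0,\ldots,U_n)$ in $\calA$.
A step of the path is \emph{regular} if it goes from $\calA_i$ to $\calA_{\sigma(i)}$
for some $i$, and is a \emph{jump} otherwise. An \emph{excursion} is a path of positive
length whose last step is its only jump. Set $d(\omega):=d_{U_0}\cdots d_{U_{n-1}}$ and
$$\Delta(\omega):=\min\{\deg_x(\phi^n): x\in\Jul,\ \phi^l(x)\in U_l
\text{ for } 0\leq l\leq n\},$$
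and define
$$F(z):=\sum_{n\geq1}f_nz^n,\qquad
f_n:=\max_{U\in\calA}\sum_{\omega}\frac{d(\omega)}{\Delta(\omega)},$$
where $\omega$ runs over the excursions of length $n$ ending at $U$. Finally, the Julia
points that start in the $i$-th block and never jump carry a natural probability measure
$\mu_i$, defined in Section~\ref{ssec:meas}. For each cycle $C$ of $\sigma$, let $\mu_C$
be the average of the $\mu_i$ over $i\in C$.

\begin{thmB}
Let $\phi$ be a block polynomial. Suppose that
\begin{itemize}
\item $F(1/D)<1$, and
\item for each $i$, we have $\deg_x(\phi)=1$ for $\mu_i$-almost every $x$.
\end{itemize}
Then $\htop(\phi)=\log D$, and the measures of maximal entropy are precisely the convex
combinations of the measures $\mu_C$.
\end{thmB}

The first hypothesis is an analog of transience for countable Markov chains \cite{VJ}.
Its use to produce nonuniqueness goes back to Hofbauer \cite{Hof}. In symbolic dynamics,
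Haydn \cite{Hay} gave mixing subshifts with disjointly supported maximal measures, and
Pavlov \cite{Pav} proved a similar criterion for coded subshifts. The difficulty here is
to satisfy both hypotheses with one polynomial. The first asks for large local degrees
along regular orbits that end in a jump, while the second asks for no ramification along
typical regular orbits that go on forever. We reconcile them by placing the latter orbits
at a depth that the ramified points approach but almost never reach.

Sections~\ref{sec:berk} and~\ref{sec:dyn} contain background on Berkovich disks and the
basic dynamics of block polynomials. Theorem~B is proved in Section~\ref{sec:proofb}.
In Section~\ref{sec:ex}, we construct the examples and prove Theorem~A.

\section{Background on Berkovich disks}
\label{sec:berk}

The facts in this section are standard; see \cite{BR} or \cite{Ben}.

\subsection{Disks and depth}
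Let $\val$ be a positive multiple of $-\log|\cdot|_v$, to be normalized in
Section~\ref{sec:ex}. The closed disk $\{z\in\Cv:\val(z-c)\geq t\}$ is said to have
\emph{depth} $t$. Unless we say otherwise, a \emph{disk} is the closed Berkovich disk
attached to such a set. It is compact and has a single boundary point. Two disks are
either nested or disjoint, and a decreasing intersection of disks is a disk or a point.

If $t\in\val(\Cv^\times)$, then a nonzero polynomial attains its minimal valuation on the
disk at all classical points outside finitely many residue classes. Since the residue
field is infinite, any finite set of polynomials attain their minima at a common point.

\subsection{Polynomials acting on disks}
A nonconstant polynomial $\psi$ maps a disk $V$ onto a disk, with a well-defined degree
$\deg(\psi|V)$. This degree is the sum of the local degrees at the preimages in $V$ of any
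given point of $\psi(V)$. Degrees multiply under composition. The preimage of a disk is a
finite disjoint union of disks, each mapping onto it, whose degrees add up to $\deg\psi$.

Suppose $V$ has center $w$ and depth $t$, and write $\psi(w+h)=\sum_n\psi_nh^n$. Then the
depth of $\psi(V)$ is
\begin{equation}
\label{eq:newton}
\min_{n\geq1}\big(\val(\psi_n)+nt\big),
\end{equation}
and $\deg(\psi|V)$ is the largest $n$ attaining the minimum. If $\psi(V)\supsetneq V$,
then $\psi(z)-z$ has exactly $\deg(\psi|V)$ zeros in $V$, counting multiplicity. If
$\psi(V)\subseteq V$, then $\psi$ does not increase distances in $V\cap\Cv$.

\section{Dynamics of block polynomials}
\label{sec:dyn}

Throughout this section, $\phi$ is a block polynomial.

\subsection{The Julia set}
\label{ssec:julia}
For $n\geq1$, let $\calP_n$ be the set of components of $\phi^{-n}(\DD)$, which we call
the \emph{pieces} of level $n$. For $V\in\calP_n$, put
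$$e(V):=\deg(\phi|V)\quad\text{and}\quad \deg V:=\deg(\phi^n|V).$$
The \emph{itinerary} of $V$ is the path $(U_0,\ldots,U_{n-1})$ with
$\phi^l(V)\subseteq U_l$. The numbers $\deg V$ for the pieces with this itinerary add up
to $d_{U_0}\cdots d_{U_{n-1}}$. We say that $V$ lies \emph{in block $i$} if
$U_0\in\calA_i$, and that $V$ is \emph{regular} if its itinerary has no jump.

The filled Julia set is $\calK:=\bigcap_n\phi^{-n}(\DD)$. Points outside it tend to
$\infty$, and $\Jul=\partial\calK$; see \cite[Chapter~10]{BR}. Each component of $\calK$
is the intersection of a strictly decreasing sequence of pieces. The boundary points of
those pieces escape, and they converge to the boundary point of the component. Hence each
component contains exactly one point of $\Jul$.

Thus $\Jul$ is homeomorphic to the inverse limit of the finite sets $\calP_n$. We may view
the $\calP_n$ as increasingly fine partitions of $\Jul$ into open and closed sets, which
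generate its topology. Write $V_r(x)$ for the piece of level $r$ containing $x\in\Jul$.
The pieces eventually separate the finitely many points of $\phi^{-n}(\phi^n(x))$, and so
\begin{equation}
\label{eq:deglim}
\deg_x(\phi^n)=\deg\big(\phi^n|V_r(x)\big)\quad\text{for all large } r.
\end{equation}

\subsection{Periodic points}
A fixed point $x$ of $\phi^n$ is \emph{repelling} if either $x$ is a classical point whose
multiplier has absolute value greater than $1$, or $x$ is not classical and
$\deg_x(\phi^n)\geq2$. Such points lie in $\Jul$. We need a local form of Bottiglione's
count of the repelling fixed points of a polynomial \cite{Bot}.

\begin{lemma}
\label{lem:fix}
Every fixed point of $\phi^n$ in $\Jul$ is repelling, and for each $V\in\calP_n$,
$$\sum_{x\in V\cap\Rep_n}\deg_x(\phi^n)=\deg V.$$
\end{lemma}

\begin{proof}
Let $x\in\Jul$ be fixed by $\phi^n$. For large $r$, the map $\phi^n$ sends $V_{r+n}(x)$
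onto the strictly larger disk $V_r(x)$, with degree $e:=\deg_x(\phi^n)$. If $e=1$, it
multiplies distances there by a constant greater than $1$, so the pieces shrink to a
classical repelling point. If $e\geq2$, then $x$ is not classical, because a critical
periodic point is not in $\Jul$. In both cases $x$ is repelling.

Moreover, $\phi^n(z)-z$ has $e$ zeros in $V_{r+n}(x)$ for all large $r$, and hence $e$
zeros in the component of $\calK$ containing $x$. Conversely, each of the $\deg V$ zeros
of $\phi^n(z)-z$ in $V$ lies in a component of $\calK$ that $\phi^n$ maps into itself, and
the Julia point of that component is fixed. The formula follows.
\end{proof}

\subsection{Entropy}
We use the standard notation and properties of entropy from \cite[Chapters~4 and~8]{Wal}.
By \cite[Th\'eor\`eme~C]{FRL}, $\htop(\phi)$ equals the topological entropy of $\phi$ on
$\Jul$. Since $\Jul$ is compact and metrizable, this is the supremum of $h_\mu(\phi)$ over
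the invariant probability measures $\mu$ on $\Jul$. For any such $\mu$, we have
\begin{equation}
\label{eq:hlim}
h_\mu(\phi)=\lim_{r\to\infty}h_\mu(\phi,\calP_r)
\leq\liminf_{n\to\infty}\frac1nH_\mu(\calP_n).
\end{equation}
Indeed, the $\calP_r$ increase to the Borel $\sigma$-algebra $\calB$ of $\Jul$, and
$\calP_{n+r}$ refines $\calP_r\vee\cdots\vee\phi^{-n}\calP_r$.

\begin{lemma}
\label{lem:fatou}
If $\htop(\phi)>0$, then every measure of maximal entropy is supported on $\Jul$.
\end{lemma}

\begin{proof}
Entropy is affine and $\Jul$ is totally invariant, so it suffices to show that
$h_\mu(\phi)=0$ whenever $\mu(\Jul)=0$. Such an invariant measure is carried by
$\{\infty\}\cup(\calK\smallsetminus\Jul)$. Call a Borel set \emph{periodic} if it agrees,
up to a null set, with its preimage under some $\phi^n$ with $n\geq1$. Periodic sets form
an algebra, and $\phi$ has entropy zero with respect to any finite partition into periodic
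sets. We need only show that this algebra generates the Borel sets modulo null sets.

Let $W\subseteq\calK$ be an open Berkovich disk with $\mu(W)>0$. By Poincar\'e recurrence,
$\phi^n(W)$ meets $W$ for some $n\geq1$. Then $\phi^n$ maps the component of $\calK$
containing $W$ into itself, so it does not increase distances there. Hence
$\phi^n(W)\subseteq W$, and $W$ is periodic by the invariance of $\mu$. Null sets and
$\{\infty\}$ are also periodic. The $\sigma$-algebra generated by the open disks in $\calK$
contains a basis for the topology of the open set $\calK\smallsetminus\Jul$. Since $\mu$ is
Radon, the proof is complete.
\end{proof}

\subsection{The measures $\mu_i$}
\label{ssec:meas}
For $V\in\calP_n$, set $\mu_i(V):=D^{-n}\deg V$ if $V$ is regular and lies in block $i$,
and $\mu_i(V):=0$ otherwise. If $V$ is regular, then the degrees of the regular pieces of
level $n+1$ inside $V$ add up to $D\deg V$. Thus $\mu_i$ extends to a probability measure
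on $\Jul$. Its support is the set $J_i$ of Julia points in block $i$ whose itineraries never
jump. Since $m\geq2$, every piece contains a piece that is not regular, so $J_i$ is nowhere
dense in $\Jul$.

For a regular piece $V\in\calP_n$ in block $i$ and any $E\in\calB$, we have
\begin{equation}
\label{eq:jac}
\mu_i\big(V\cap\phi^{-1}(E)\big)=\frac{e(V)}{D}\,\mu_{\sigma(i)}\big(\phi(V)\cap E\big).
\end{equation}
It suffices to check this when $E$ is a piece of level at least $n$. If $E$ is regular,
lies in block $\sigma(i)$, and is contained in $\phi(V)$, then its preimages in $V$ are
regular pieces of total degree $e(V)\deg E$. Otherwise both sides vanish.

Summing \eqref{eq:jac} over $V\in\calA_i$ gives $\phi_*\mu_i=\mu_{\sigma(i)}$. Iterating it
then gives
$$\mu_i\big(V\cap\phi^{-N}(E)\big)=\mu_i(V)\,\mu_{\sigma^N(i)}(E)
\quad\text{for all } N\geq n.$$
So if $i$ belongs to a cycle $C$ of length $q$, then $\mu_i$ is mixing for $\phi^q$.
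Therefore $\mu_C$ is invariant and ergodic, and it has period $q$.

\section{Proof of Theorem B}
\label{sec:proofb}

\begin{proof}[Proof of Theorem B]
\textbf{Step 1}.
Fix $\tau>1$ with $\tau F(1/D)<1$, and let $r(V)$ be the number of jumps in the itinerary
of a piece $V$. We claim that
\begin{equation}
\label{eq:count}
\sum_{V\in\calP_{n+1}}\tau^{r(V)}\leq\frac{\#\calA}{1-\tau F(1/D)}\,D^n .
\end{equation}

The pieces with itinerary $\omega=(U_0,\ldots,U_n)$ are mapped onto $U_n$ by $\phi^n$, with
degrees adding up to $d(\omega)$. Each contains a Julia point, so each of these degrees is
at least $\Delta(\omega)$. Hence there are at most $d(\omega)/\Delta(\omega)$ such pieces.

A path with $r$ jumps splits uniquely into $r$ excursions followed by a path without jumps.
Under concatenation, $d$ is multiplicative and $\Delta$ is supermultiplicative. The paths of
length $l$ with no jumps and a given endpoint satisfy $\sum d(\omega)=D^l$. Choosing the
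parts of a path from last to first, we find that the left side of \eqref{eq:count} is at
most
$$\#\calA\sum_{r\geq0}\tau^r\sum_{n_1+\cdots+n_r\leq n}
f_{n_1}\cdots f_{n_r}\,D^{\,n-n_1-\cdots-n_r}.$$
Dropping the constraint on $n_1,\ldots,n_r$ proves the claim.

\textbf{Step 2}.
Let $\mu$ be an invariant probability measure on $\Jul$, and let $T$ be the set of points
whose first step is a jump. By invariance and Jensen's inequality,
$$H_\mu(\calP_{n+1})+n\mu(T)\log\tau
=\sum_{V\in\calP_{n+1}}\mu(V)\log\frac{\tau^{r(V)}}{\mu(V)}
\leq\log\sum_{V\in\calP_{n+1}}\tau^{r(V)}.$$
Together with \eqref{eq:hlim} and \eqref{eq:count}, this gives
\begin{equation}
\label{eq:cost}
h_\mu(\phi)+\mu(T)\log\tau\leq\log D.
\end{equation}

\textbf{Step 3}.
We now show that $\mu=\mu_C$ has entropy $\log D$. The argument is Rokhlin's inequality,
as used for the equilibrium measure in \cite[Th\'eor\`eme~D]{FRL}. Let $V$ be a piece of
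level $n\geq2$ with $\mu(V)>0$. By \eqref{eq:jac}, the conditional probability of $V$ given
$\phi^{-1}\calB$ equals $e(V)/D$ on $V$. Hence
$$h_\mu(\phi)\geq h_\mu(\phi,\calP_n)\geq H_\mu(\calP_n\mid\phi^{-1}\calB)
=\int\log\frac{D}{e(V_n(x))}\,d\mu(x).$$
By \eqref{eq:deglim} and the second hypothesis, the integral tends to $\log D$. In view of
\eqref{eq:cost}, we have $\htop(\phi)=\log D$, and every convex combination of the $\mu_C$
has maximal entropy.

\textbf{Step 4}.
Conversely, let $\mu$ have maximal entropy. By Lemma~\ref{lem:fatou} it is supported on
$\Jul$, and by \eqref{eq:cost} we have $\mu(T)=0$. So only regular pieces have positive
measure. For $n\geq1$ and regular $V\in\calP_{n+1}$, put
$$\tilde\mu(V):=\frac{e(V)}{D}\,\mu(\phi(V)).$$
The regular preimages $V$ of a regular piece satisfy $\sum e(V)=D$, so the numbers
$\tilde\mu(V)$ add up to $1$. Since $e(V)\geq1$, we have
$$\sum_V\mu(V)\log\frac{\mu(V)}{\tilde\mu(V)}
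\leq\log D-H_\mu(\calP_{n+1}\mid\phi^{-1}\calP_n)
\leq\log D-h_\mu(\phi,\calP_{n+1}).$$
The right side tends to $0$. By Pinsker's inequality, so does
$\sum_V|\mu(V)-\tilde\mu(V)|$.

Let $\lambda_i$ be the $\mu$-measure of block $i$, and fix a regular piece $W$ in that
block. Summing over the regular $V\in\calP_{n+1}$ inside $W$ and letting $n\to\infty$, we
obtain
$$\mu(W)=\frac{e(W)}{D}\,\lambda_{\sigma(i)}\ \text{ if } W\in\calP_1,
\qquad \mu(W)=\frac{e(W)}{D}\,\mu(\phi(W))\ \text{ otherwise}.$$
Summing the first identity over $W\in\calA_i$ gives $\lambda_i=\lambda_{\sigma(i)}$.
Induction on the level now gives $\mu(W)=\lambda_i\mu_i(W)$. Thus
$\mu=\sum_i\lambda_i\mu_i$, with $\lambda_i$ constant on each cycle of $\sigma$.
\end{proof}

\section{The examples}
\label{sec:ex}

From now on $\Cv$ has residue characteristic $p>0$. Normalize $\val$ so that
$\val(\Cv^\times)\supseteq\mathbb{Q}$ and $\val(p)\geq3$; in characteristic $p$, we have
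$\val(p)=\infty$. Then $p$ lies in the ideal $\fa:=\{c\in\ints:\val(c)\geq3\}$. Let
$\sigma$ be a permutation of $\{1,\ldots,m\}$ with cycle lengths $n_1,\ldots,n_s$.

\subsection{Constructing the polynomial}
\label{ssec:constr}
Choose a power $R\geq8m$ of $p$, and then a power $P$ of $p$ so large that
$$\alpha:=\frac{p}{P-1}<\frac1{10R}.$$
In particular, $R$ divides $P$. Set $\kappa:=\alpha/(p-1)$. Finally, choose a power $Q$ of
$P$ with
\begin{equation}
\label{eq:Q}
Q\geq729\quad\text{and}\quad\kappa Q\geq4mC_0,
\end{equation}
where $C_0\geq1$ is the absolute constant of Claim~\ref{claim:decay} below. Define
$$a:=P^2Q,\quad b:=(P^2-P)Q,\quad D:=a+b,\quad
L_A:=\frac{a-1}{a},\quad L_B:=\frac{a-1}{b}.$$
Since $a$ is a power of $P$, the number $\alpha(a-1)$ is an integer divisible by $p$.
The numbers $\alpha b=pPQ$, $a/R$, and $b/R$ are integers divisible by $Q$. We also have
\begin{equation}
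\label{eq:L}
1-\alpha<L_A<1<L_B<1+\alpha .
\end{equation}

The $i$-th block will consist of two disks, $\calA_i=\{A_i,B_i\}$; for the moment these are
only labels. We say that $U=A_i$ has \emph{type $A$}, and put $d_U:=a$ and $L_U:=L_A$.
Likewise $U=B_i$ has \emph{type $B$}, with $d_U:=b$ and $L_U:=L_B$. Choose $2m$ points
$z_U\in\ints$ in distinct residue classes, and write $c_i:=z_{A_i}$. Choose
$\eta_A,\eta_B\in\ints$ with $\val(\eta_A)=(1-\alpha)L_A$ and $\val(\eta_B)=L_B$.

For $U\in\calA_i$, define
\begin{equation}
\label{eq:model}
\Psi_U(w):=c_{\sigma(i)}+w^{d_U}+g_U(w)\,\Theta_U(w)\in\ints[w],
\end{equation}
where
$$g_U(w):=\begin{cases}
\eta_A\,w^{\alpha(a-1)+1}&\text{in type } A,\\
\eta_B\,(w^p+w^{\alpha b+1})&\text{in type } B,\end{cases}
\qquad
\Theta_U(w):=\prod_{U'\notin\calA_{\sigma(i)}}
\Big(1-\frac{w^{d_U/R}}{\gamma_{i,U'}}\Big),$$
and the unit $\gamma_{i,U'}$ is an $R$-th root of $z_{U'}-c_{\sigma(i)}$. The term $g_U$
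will govern the regular steps, and the factor $\Theta_U$ will suppress it at jumps. Note
that $\Theta_U$ is a polynomial in $w^Q$ of degree less than $d_U/4$. Hence
$E_U(w):=\Psi_U(w)-w^{d_U}$ has degree at most $d_U/2$.

\begin{claim}
\label{claim:glue}
There are elements $\rho_U\in\ints$ with $\val(\rho_U)=L_U$, and a nonempty open set of
polynomials $\phi$ of degree $mD$, such that for every $U$,
\begin{equation}
\label{eq:cong}
\phi(z_U+\rho_Uw)\equiv\Psi_U(w)\pmod{\fa[w]}.
\end{equation}
\end{claim}

\begin{proof}
We interpolate. Choose $\Lambda\in\Cv$ with $\val(\Lambda)=1-a$, and put
$$\Phi(z):=\Lambda\prod_U(z-z_U)^{d_U},\qquad
\chi_U(z):=\prod_{U'\neq U}\Big(\frac{z-z_{U'}}{z_U-z_{U'}}\Big)^{d_{U'}}\in\ints[z].$$
Choose $\rho_U$ so that $\Phi=w_U^{d_U}\chi_U$, where $w_U:=(z-z_U)/\rho_U$. Then
$\val(\rho_U)=(a-1)/d_U=L_U$. The polynomial
$$\phi:=\Phi+\sum_UE_U(w_U)\,\chi_U$$
has degree $mD$. Fix $U$, and write
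$\phi=\Psi_U(w_U)\chi_U+\sum_{U'\neq U}E_{U'}(w_{U'})\chi_{U'}$ as a polynomial in $w_U$.

Every $d_{U'}$ is divisible by $Q$, so $\chi_U\equiv1$ modulo $(p,\rho_U^Q)\subseteq\fa$.
For $U'\neq U$, the coefficients of $E_{U'}(w_{U'})$ have valuation at least
$-L_{U'}d_{U'}/2=-(a-1)/2$. Those of $\chi_{U'}$ have valuation at least $a-1$, because of
the factor $(z-z_U)^{d_U}$. Since $(a-1)/2\geq3$, this proves \eqref{eq:cong}. The
congruences persist if we change the coefficients of $\phi$ by elements of $\fa$.
\end{proof}

Fix any $\phi$ as in Claim~\ref{claim:glue}, and identify the label $U$ with the disk of
center $z_U$ and depth $L_U$. The reduction of $\Psi_U$ is a constant plus $w^{d_U}$, so
$\phi$ maps $U$ onto $\DD$ with degree $d_U$. These degrees add up to $\deg\phi$. Therefore
the $2m$ disks $U$ are all the components of $\phi^{-1}(\DD)$, and $\phi$ is a block
polynomial.

\subsection{The depth of the Julia set}
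For a piece $V$ in block $i$, let $t(V)$ be its depth, and let $u(V)$ be the minimum of
$\val(z-c_i)$ on $V$. Define
$$\ell(V):=L_B+\kappa+\alpha\,u(V)\qquad\text{and}\qquad\delta(V):=\ell(V)-t(V).$$
We will see that $\ell(V)$ is an upper bound for the depth, so we call $\delta(V)$ the
\emph{slack} of $V$. The type of a piece or point is the type of the disk of $\calA$
containing it. In type $B$, we always have $u=0$.

\begin{claim}
\label{claim:slack}
Every piece satisfies $0\leq u<1$ and $0\leq\delta\leq1$. Let $V$ be a piece of level at
least $2$. Write $u,\delta,e$ for $u(V),\delta(V),e(V)$, and $u',\delta'$ for
$u(\phi(V)),\delta(\phi(V))$.
\begin{enumerate}
\item If the first step of $V$ is a jump, then $e\geq Q$ and $\delta\geq\kappa/2$.
\end{enumerate}
If instead the first step of $V$ is regular, then the following hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\delta\leq\delta'\leq e\delta$.
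\item In type $A$, we have $1-u=(1-u')/a$.
\item In type $B$, we have $p\delta\leq\delta'+\alpha(1-u')$.
\item If $\delta<\kappa/2$ and $e>1$, then $V$ has type $B$, with $e=p$ and
$\delta\geq\kappa(1-u')$.
\end{enumerate}
\end{claim}

\begin{proof}
Clearly $u\geq0$. If $u<1$, then \eqref{eq:L} gives $\ell<1+3\alpha$ and
$\delta<4\alpha<1$. We prove that $u<1$ and $\delta\geq0$, along with (a)--(e), by
induction on the level. Every piece $V\subseteq U\in\calA$ satisfies
\begin{equation}
\label{eq:room}
\ell(V)-L_U\geq\kappa .
\end{equation}
At level $1$, then, we have $\delta\geq\kappa$ and $u\in\{0,L_A\}$.

\textbf{Step 1}.
Let $V\subseteq U\in\calA_i$ have level at least $2$, and let
$V':=\phi(V)\subseteq U'\in\calA_{i'}$. By the inductive hypothesis,
\begin{equation}
\label{eq:tbound}
t(V')\leq\ell(V')<1+3\alpha<2 .
\end{equation}
Choose a classical point $z=z_U+\rho_Uw$ of $V$ with $\val(z-c_i)=u$ and
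$\val(\phi(z)-c_{i'})=u'$. In type $A$, this gives $u=L_A+\val(w)$. Expand
$$\phi\big(z_U+\rho_U(w+h)\big)=\sum_n\psi_nh^n,\qquad g_U(w+h)=\sum_ng_nh^n,$$
with all coefficients in $\ints$. In the coordinate $w$, the disk $V$ has depth
$t_0:=t(V)-L_U\geq0$. By \eqref{eq:newton},
\begin{equation}
\label{eq:image}
t(V')=\min_{n\geq1}\big(\val(\psi_n)+nt_0\big),
\end{equation}
and $e$ is the largest $n$ attaining the minimum. Both $w^{d_U}$ and $\Theta_U$ are
polynomials in $w^Q$, and $(w+h)^Q\equiv w^Q+h^Q$ modulo $p$. Hence \eqref{eq:cong} yields
\begin{equation}
\label{eq:low}
\psi_n\equiv g_n\,\Theta_U(w)\pmod{\fa}\qquad\text{for } 1\leq n<Q.
\end{equation}

\textbf{Step 2}.
Suppose the step is a jump. Both $\phi(z)-z_{U'}$ and the coefficients of $g_U$ have
valuation at least $(1-\alpha)L_A>1-2\alpha>1/2$. By \eqref{eq:model} and \eqref{eq:cong},
we get $\val(w^{d_U}-\gamma^R)\geq1/2$, where $\gamma:=\gamma_{i,U'}$. Thus $w$ is a unit,
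and $u\in\{0,L_A\}$. Since
$$(w^{d_U/R}-\gamma)^R\equiv w^{d_U}-\gamma^R\pmod p,$$
we also get $\val(\Theta_U(w))\geq1/(2R)>5\alpha$. By \eqref{eq:low} and
\eqref{eq:tbound},
$$\val(\psi_n)>1+3\alpha>t(V')\qquad\text{for } 1\leq n<Q.$$
So $e\geq Q$, and $Qt_0\leq t(V')<2$. By \eqref{eq:Q}, we have $t_0<\kappa/2$, and
\eqref{eq:room} gives $\delta\geq\kappa/2$. This proves~(a).

\textbf{Step 3}.
For the rest of the proof, the step is regular, so that $i'=\sigma(i)$. The residue of
$w^{d_U}$ is that of $z_{U'}-c_{\sigma(i)}$, with $U'\in\calA_{\sigma(i)}$. No factor of
$\Theta_U(w)$ has residue zero, so $\Theta_U(w)$ is a unit.

In type $A$, the definition of $g_U$ gives
$$\val(g_U(w))=1+\big(\alpha(a-1)+1\big)\big(\val(w)-1/a\big),$$
and in type $B$ we have $\val(g_U(w))\geq L_B>1$. If $\val(w)\geq1/d_U$, it would follow
from \eqref{eq:model} that $u'\geq1$, contrary to the inductive hypothesis. So
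$\val(w)<1/d_U$. Then $\val(g_U(w))>d_U\val(w)$ in both types, because $\alpha(a-1)+1<a$.
We conclude that
\begin{equation}
\label{eq:uprime}
u'=d_U\val(w).
\end{equation}
In type $A$, this says $u=L_A+u'/a$, proving (c) and the inequality $u<1$.

\textbf{Step 4}.
Put $t_*:=\ell(V)-L_U\geq\kappa$, so that $\delta=t_*-t_0$, and define
$$M_n:=\val(\psi_n)+nt_*-\ell(V').$$
Equation \eqref{eq:image} becomes
\begin{equation}
\label{eq:max}
\delta'=\max_{n\geq1}(n\delta-M_n),
\end{equation}
where $e$ is the largest $n$ attaining the maximum. We will show that
\begin{equation}
\label{eq:M}
\begin{aligned}
&M_1=0,\qquad M_p=\alpha(1-u')\ \text{ in type } B,\\
&M_n\geq(n-1)\kappa/2\ \text{ in all other cases}.
\end{aligned}
\end{equation}
If $n\geq Q$, then $M_n\geq n\kappa-2\geq n\kappa/2$. If $\psi_n\in\fa$, then
$M_n\geq n\kappa$. For $n<Q$, equation \eqref{eq:low} shows that $\val(\psi_n)=\val(g_n)$
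whenever either of the two is less than $3$.

In type $A$, the integer $\alpha(a-1)+1$ is a unit, and so
\begin{align*}
\val(g_1)&=(1-\alpha)L_A+\alpha(a-1)\val(w)<3,\\
t_*&=L_B+\kappa-(1-\alpha)L_A+\alpha\val(w).
\end{align*}
By \eqref{eq:uprime}, these add up to $\ell(V')$, so $M_1=0$. For $2\leq n<Q$, we have
$\val(g_n)\geq\val(g_1)-(n-1)\val(w)$. Unless $\psi_n\in\fa$, it follows that
$$M_n\geq(n-1)\big(t_*-\val(w)\big)\geq(n-1)(\kappa-1/a)\geq(n-1)\kappa/2.$$

In type $B$, we have $t_*=\kappa$. Since $Q$ divides $\alpha b$,
$$g_U(w+h)\equiv g_U(w)+\eta_B\big(w^{\alpha b}h+h^p\big)\pmod{(p,h^Q)}.$$
Thus $\val(\psi_1)=L_B+\alpha u'$ and $\val(\psi_p)=L_B$, while $\psi_n\in\fa$ for all
other $n$ with $1\leq n<Q$. This gives $M_1=0$ and
$M_p=(p-1)\kappa-\alpha u'=\alpha(1-u')$, proving \eqref{eq:M}.

All the $M_n$ are nonnegative. Taking $n=1$ and $n=e$ in \eqref{eq:max} therefore
gives~(b), and hence $\delta\geq0$. Taking $n=p$ gives (d). Finally, if $e>1$, then
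$e\delta-M_e\geq\delta$, that is, $M_e\leq(e-1)\delta$. When $\delta<\kappa/2$, comparing
this with \eqref{eq:M} gives~(e).
\end{proof}

For $x\in\Jul$, the sequences $u(V_r(x))$ and $t(V_r(x))$ are nondecreasing and bounded. We
may therefore define $u(x),\delta(x)\in[0,1]$ as limits along the pieces $V_r(x)$. By
\eqref{eq:deglim}, \emph{statements \textup{(a)--(e)} of Claim~\ref{claim:slack} hold for
points of $\Jul$}, with $e=\deg_x(\phi)$, $u'=u(\phi(x))$, and $\delta'=\delta(\phi(x))$.

\subsection{The measures of maximal entropy}
Let $\theta:=a/D=P/(2P-1)$, so that $1/2<\theta\leq2/3$. Equip $\{A,B\}^n$ with the product
probability in which the letter $A$ has probability $\theta$, and write $\EE$ for the
expectation. By the definition of $\mu_i$, this is the $\mu_i$-distribution of the types of
$x,\phi(x),\ldots,\phi^{n-1}(x)$.

\begin{claim}
\label{claim:decay}
There are an absolute constant $C_0\geq1$ and functions $\beta_n:\{A,B\}^n\to(0,\infty)$,
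for $n\geq0$, with $\EE(\beta_n)\leq C_0(n+1)^{-3}$ and the following property. If the first
$n$ steps of $x\in\Jul$ are regular, and $x,\ldots,\phi^{n-1}(x)$ have types
$\varepsilon\in\{A,B\}^n$, then $\delta(x)\leq\beta_n(\varepsilon)$.
\end{claim}

\begin{proof}
Take $\beta_0:=1$. For $n\geq1$, define $j$ by $9^j\leq n<9^{j+1}$. Cut $\varepsilon$ into
$\lfloor n/(j+1)\rfloor$ consecutive strings of length $j+1$ and a remainder, and let
$N(\varepsilon)$ be the number of these strings that equal $BA^j$.

Follow the quantity $\max\{\delta-\kappa a^{-j},0\}$ backward along the orbit from
$\phi^n(x)$ to $x$. It starts out at most $1$, and by Claim~\ref{claim:slack}(b) it never
increases. At the first letter of a string $BA^j$, part (c) gives $1-u'\leq a^{-j}$, and so
part (d) gives
$$p(\delta-\kappa a^{-j})\leq\delta'-\kappa a^{-j}.$$
Hence $\delta(x)\leq\beta_n(\varepsilon):=2^{-N(\varepsilon)}+a^{-j}$.

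The strings are independent, and each equals $BA^j$ with probability at least
$3^{-j-1}\geq1/(3\sqrt n)$. Since $a\geq729=9^3$, we obtain
$$\EE(\beta_n)\leq\exp\Big(-\frac{\lfloor n/(j+1)\rfloor}{6\sqrt n}\Big)+\frac{729}{n^3}.$$
The right side depends only on $n$, and it is $O(n^{-3})$ because $j\leq\log_9n$.
\end{proof}

\begin{proof}[Proof of Theorem A, parts \textup{(a)} and \textup{(b)}]
Let $\omega=(U_0,\ldots,U_n)$ be an excursion, let $\varepsilon$ list the types of
$U_0,\ldots,U_{n-2}$, and let $x\in\Jul$ follow $\omega$. By Claims~\ref{claim:slack}(a,b)
and~\ref{claim:decay},
$$\frac\kappa2\leq\delta(\phi^{n-1}(x))\leq\deg_x(\phi^{n-1})\,\delta(x)
\leq\deg_x(\phi^{n-1})\,\beta_{n-1}(\varepsilon).$$
The jump contributes a further factor of at least $Q$ to the local degree. Therefore
$1/\Delta(\omega)\leq2\beta_{n-1}(\varepsilon)/(\kappa Q)$.

Given $U_n$, the excursion is determined by $U_{n-1}$ and $\varepsilon$, and the degrees of
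the possible disks $U_{n-1}$ add up to $(m-1)D$. Using \eqref{eq:Q}, we find
\begin{equation}
\label{eq:fn}
f_n\leq(m-1)D\cdot D^{n-1}\cdot\frac{2\,\EE(\beta_{n-1})}{\kappa Q}\leq\frac{D^n}{2n^3}.
\end{equation}
In particular, $F(1/D)<1$.

Claim~\ref{claim:decay} also gives $\int\delta\,d\mu_i\leq\EE(\beta_n)$ for every $n$, so
$\delta(x)=0$ for $\mu_i$-almost every $x$. Almost every orbit visits type $B$ infinitely
often, so $u(\phi(x))<1$ by Claim~\ref{claim:slack}(c). Claim~\ref{claim:slack}(e) now shows
that $\deg_x(\phi)=1$ almost everywhere.

Both hypotheses of Theorem~B hold. Thus $\htop(\phi)=\log D$, and the ergodic measures of
maximal entropy are the $s$ measures $\mu_C$. Their periods and supports were determined in
Section~\ref{ssec:meas}.
\end{proof}

\subsection{The repelling periodic points}

\begin{claim}
\label{claim:per}
With notation as above:
\begin{enumerate}
\item The number of points of $\Rep_n$ outside $J_1\cup\cdots\cup J_m$ is $o(D^n)$.
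\item If $\sigma^n(i)\neq i$, then $\Rep_n\cap J_i=\varnothing$. If $\sigma^n(i)=i$ and $n$
is large, then
$$\frac{D^n}{72p}\leq\#(\Rep_n\cap J_i)\leq D^n.$$
\end{enumerate}
\end{claim}

\begin{proof}
Write $1/(1-F(z))=\sum_nr_nz^n$. By \eqref{eq:fn}, we have $F(1/D)<1$ and
$\sum nf_nD^{-n}<\infty$. Differentiating, we get $\sum nr_nD^{-n}<\infty$, and so
$nr_n=o(D^n)$.

The orbit of a point counted in (a) contains a point whose first $n$ steps form a
concatenation $\omega$ of excursions. By Lemma~\ref{lem:fix}, at most
$d(\omega)/\Delta(\omega)$ points of $\Rep_n$ follow $\omega$. Summing as in Step~1 of the
proof of Theorem~B, we find at most $2m\,r_n$ such points. Each orbit has at most $n$
points, and (a) follows.

The first assertion of (b) is clear. Suppose that $\sigma^n(i)=i$. Each
$\varepsilon\in\{A,B\}^n$ determines a periodic itinerary without jumps that starts in
block $i$. By Lemma~\ref{lem:fix}, the local degrees $\deg_x(\phi^n)$ of the points
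$x\in\Rep_n$ with this itinerary add up to $D^n$ times the probability of $\varepsilon$.
This gives the upper bound.

Call $\varepsilon$ \emph{good} if it contains both letters and, read cyclically, has a
unique longest run of $A$'s. Let $j\geq1$ be the length of that run, and let
$x\in\Rep_n\cap J_i$ have types $\varepsilon$. By Claim~\ref{claim:slack}(b), the slack has
a constant value $\delta$ on the orbit of $x$. By part (c), at a letter $B$ followed by
exactly $j'$ letters $A$, we have $1-u'=a^{-j'}$. Applying (d) at the letter $B$ preceding
the longest run gives $\delta\leq\kappa a^{-j}<\kappa/2$. By (e), the local degree is at
most $p$ at that position, and is $1$ at the other $n-1$ positions. Hence
$\deg_x(\phi^n)\leq p$.

It remains to show that $\varepsilon$ is good with probability at least $1/72$. Let $j$ be
the least integer with $\theta^j\leq1/(2n)$. Then $\theta^j\geq1/(4n)$, and $j+2\leq n$ for
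large $n$. Consider the event that $BA^jB$ occurs at a given cyclic position, and that the
other $n-j-2$ letters contain no string $A^j$. Its probability is at least
$$(1-\theta)^2\,\theta^j\,(1-n\theta^j)\geq\frac19\cdot\frac1{4n}\cdot\frac12 .$$
These $n$ events are disjoint, and each consists of good words.
\end{proof}

\begin{proof}[Proof of Theorem A, part \textup{(c)}]
We may assume that $n_1<n_2$. Let $X$ be the set of Julia points in the blocks belonging to
one cycle of $\sigma$ of length $n_2$. The measures $\nu_n$ are supported on $\Jul$, in which
$X$ is open and closed. So if they converged weakly, then $\nu_n(X)$ would converge.

Let $n\to\infty$ through multiples of $n_1$ that are not multiples of $n_2$. By
Claim~\ref{claim:per}, we have $\#\Rep_n\geq D^n/(72p)$ and $\#(\Rep_n\cap X)=o(D^n)$, so
$\nu_n(X)\to0$. On the other hand, for large multiples $n$ of $n_2$, we have
$\#\Rep_n\leq(m+1)D^n$ and $\#(\Rep_n\cap X)\geq D^n/(72p)$. For these $n$, then,
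$\nu_n(X)\geq1/(72p(m+1))$. Hence $\nu_n$ has no weak limit.
\end{proof}

\begin{remark}
All of our examples do have measures of maximal entropy. The arguments here do not decide
whether every rational function over $\Cv$ has at least one. We have also made no attempt to
minimize the degree $mD$.
\end{remark}

\end{document}
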